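\documentclass[pra,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A sharp threshold for pure-state tomography near a single quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-level probe coupled to an oscillator through $\alpha X+\beta P$ records one quadrature distribution for each ratio $t=\beta/\alpha$. It is known that an interval of ratios determines every pure state and that no finite set does. We show that one convergent sequence, such as $t_n=1/\log(n+2)$, determines every square-integrable wave function. We also construct orthogonal states with identical data on any prescribed absolutely summable sequence. For sequences drawn from nested ternary grids of phases, the two methods meet: all pure states are determined if and only if $\sum_n t_n/n=\infty$.
\end{abstract}

\maketitle

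\section{Introduction}

The state of an oscillator is often read out through a two-level system. Casanova \emph{et al.}~\cite{casanova} proposed doing so with a coupling proportional to $\alpha X+\beta P$. They recover a wave function $\psi$ from the setting $\beta=0$ and one small ratio $\beta/\alpha$, by expanding to first order and integrating $\psi'/\psi$. This becomes exact only as $\beta/\alpha\to0$, and it cannot carry the phase across a region where $\psi$ vanishes. One may therefore ask how the ratio should approach zero if the data are to determine every pure state.

Each ratio gives one quadrature, so this is a form of the Pauli problem. Jaming~\cite{jaming} proved uniqueness from few quadratures for restricted classes of states. For unrestricted pure states, three quadratures never suffice~\cite{carmeli}, nor do finite families with rational slopes~\cite{andreys}. Fang and Hou~\cite{fang} recently excluded every finite family. Pineau, Ramos, and Taylor~\cite{pineau} proved a uniqueness theorem for Schr\"odinger evolutions whose free case says that any interval of quadratures suffices. Two observables are enough if one of them may be specially designed~\cite{liehr}, but that observable is not a quadrature.

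Here we treat the range between finite sets and intervals. We improve the free case of Ref.~\cite{pineau} from an interval to a single convergent sequence, with no assumption on the smoothness, support, or energy of the state. We extend the nonuniqueness of Ref.~\cite{fang} from finite families to infinite ones. On a natural class of sequences, the two results give a necessary and sufficient condition.

Section II contains the model, the two proofs, and the resulting threshold. Section III expresses the settings as phases of a driving field, and Sec.~IV lists what remains open.

\section{Tomography with a sequence of couplings}

The interaction of Ref.~\cite{casanova} is $H=\hbar g_0\sigma_x(\alpha X+\beta P)$, with $[X,P]=i$. Put $t=\beta/\alpha$ and $k=2g_0\alpha\tau$, where $\tau$ is the interaction time. Measuring $\sigma_z$ on probes prepared along $z$ and along $y$ gives the real and imaginary parts of
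\begin{equation}
\langle\psi|e^{ik(X+tP)}|\psi\rangle=\int e^{ikx}|\psi_t(x)|^2dx,\qquad \psi_t=e^{-itP^2/2}\psi .
\end{equation}
The data at the setting $t$ are thus equivalent to $|\psi_t|^2$. We call $T\subset[-1,1]$ \emph{complete} if any two unit vectors $\psi,\phi\in L^2(\mathbb R)$ with $|\psi_t|=|\phi_t|$ for all $t\in T$ differ by a constant phase.

\subsection{Pure states: settings that suffice}

\begin{theorem}\label{th1}
Let $I_j\subset[-1,1]$ be disjoint intervals of lengths $\delta_j\le1$. Suppose that every subinterval of $I_j$ longer than $h_j\in(0,1]$ meets $T$. If
\begin{equation}\label{cond}
\sum_j\delta_j\log\frac1{\delta_j}<\infty,\qquad \sum_j\delta_j\log\frac1{h_j}=\infty,
\end{equation}
then $T$ is complete.
\end{theorem}

Suppose that linearly independent unit vectors $\psi,\phi$ have the same data. For $z=t-i\sigma$ with $\sigma>0$, define
\[
u=e^{-izP^2/2}\psi,\qquad v=e^{-izP^2/2}\phi,\qquad W=u\,\partial_xv-v\,\partial_xu .
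\]
These functions are holomorphic in $z$ and entire in $x$. We will show that $W$ is too small near the intervals $I_j$ to be nonzero, in the spirit of Carleson's uniqueness theorem~\cite{carleson}. Constants in this subsection may depend on $\psi$ and $\phi$.

The Wronskian $W$ is also central in Ref.~\cite{pineau}, as is the local smoothing estimate~\cite{smoothing}. The latter states that, for $\eta\in C_c^\infty(\mathbb R)$ and any interval $J$ of length at most one,
\begin{equation}\label{smooth}
\int_J\|\eta f_t\|_{H^{1/2}}^2dt\le C_\eta\|f\|^2,
\end{equation}
with the same constant for all translates of $\eta$. We combine it with the duality bound $|\int bfg'|\le C\|b\|_{C^1}\|\eta f\|_{H^{1/2}}\|\eta g\|_{H^{1/2}}$, valid when $\eta=1$ near the support of $b$.

\emph{Sampling.} Let $e_t=|\psi_t|^2-|\phi_t|^2$ and
\[
K_t=|\psi_t\rangle\langle\psi_t|-|\phi_t\rangle\langle\phi_t|,\qquad \chi_t(k,q)={\rm Tr}\,K_te^{i(kX+qP)} .
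\]
Then $|\chi_t|\le2$ and $\chi_t(k,sk)=\int e^{ikx}e_{t+s}\,dx$. Fix $j$ with $h_j<\delta_j/3$, omit it from the notation, and take $t$ in the middle third $J_j$ of $I_j$. We claim that every Schwartz function $\Gamma$ satisfies
\begin{equation}\label{sample}
\Big|\iint\chi_t\Gamma\,dk\,dq\Big|\le2\iint_{|k|\le3|q|/\delta}|\Gamma|\,dk\,dq+h\,p(\Gamma),
\end{equation}
where $p$ is a fixed Schwartz seminorm.

Indeed, substituting $q=sk$ turns the integral over the complementary cone into $\int_{|s|<\delta/3}m(s)\,ds$, where
\[
m(s)=\int a(s,x)e_{t+s}(x)\,dx,\qquad a(s,x)=\int|k|\Gamma(k,sk)e^{ikx}dk .
\]
Two integrations by parts on each half-line bound $a$ and its derivatives up to second order by $(1+x^2)^{-1}$ times a seminorm of $\Gamma$. For Schwartz $f$, the continuity equation gives
\[
\frac d{ds}\int a|f_{t+s}|^2dx=\int\partial_sa\,|f_{t+s}|^2dx+\int\partial_xa\;{\rm Im}(\overline{f_{t+s}}\,\partial_xf_{t+s})\,dx .
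\]
By a partition of unity in $x$ and Eq.~(\ref{smooth}), the total variation of $\int a|f_{t+s}|^2dx$ is at most $\|f\|^2$ times a seminorm of $\Gamma$. This bound passes to $L^2$ limits, so ${\rm Var}(m)\le p(\Gamma)$. The continuous function $m$ has a zero in every interval longer than $h$. Hence $\int|m|\le h\,{\rm Var}(m)$, which proves Eq.~(\ref{sample}).

\emph{Bounds on derivatives.} We apply Eq.~(\ref{sample}) twice, for $|x|\le R$ and $\sigma\le1$. Both test functions will satisfy $p(\Gamma)\le C_R\sigma^{-A}$ with an absolute constant $A$, because they are built from Gaussians of width $\sigma^{\pm1/2}$ and a bounded family of Schwartz functions.

By linear independence, there is a Schwartz function $f$ with $\langle\psi|f\rangle=1$ and $\langle\phi|f\rangle=0$. Then $\psi_t=K_tf_t$, and Weyl inversion gives $\partial_x^nu(z,x)=\iint\chi_t\Gamma$ with
\[
\Gamma(k,q)=\frac1{2\pi}\big(\partial_x^ne^{-\sigma P^2/2}e^{-i(kX+qP)}f_t\big)(x).
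\]
Here $|\Gamma|\le C_R(1+|k|)^n(1+|q|)^{-n-3}$ uniformly in $\sigma$. The same argument applies to $v$, so
\begin{equation}\label{jets}
|\partial_x^nu|+|\partial_x^nv|\le C_R(\delta^{-4}+h\sigma^{-A}),\qquad n\le3 .
\end{equation}

Next define
\[
G_{mn}=P^mu\,\overline{P^nu}-P^mv\,\overline{P^nv},\qquad M_n=2^{-n}\sum_l\binom nlG_{l,n-l}.
\]
The real functions $M_n(x)$ are the momentum moments of the difference of the Wigner functions of $u$ and $v$. In the momentum representation, the damping multiplies the kernel $K_t(\xi-k/2,\xi+k/2)$ by $e^{-\sigma\xi^2-\sigma k^2/4}$. Therefore $\partial_x^mM_n=\iint\chi_t\Gamma$ with
\[
\Gamma(k,q)=\frac{(-ik)^m}{4\pi^2}e^{-ikx-\sigma k^2/4}\int\xi^ne^{-\sigma\xi^2-iq\xi}d\xi .
\]
The last integral is $\sigma^{-(n+1)/2}$ times a Schwartz function of $q/\sqrt\sigma$. The first term on the right of Eq.~(\ref{sample}) is then at most $C\delta^{-m-1}\sigma^{(m+1-n)/2}$, and
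\begin{equation}\label{moments}
|\partial_x^mM_n|\le C_R(\delta^{-4}\sigma^{1/2}+h\sigma^{-A}),\qquad n\le m\le3 .
\end{equation}

We now take $\sigma=\sigma_j=h_j^{1/(A+1)}$ and discard every $j$ with $\sigma_j>\delta_j^{64}$. By Eq.~(\ref{cond}), the remaining indices still satisfy
\begin{equation}\label{div}
\sum_j\delta_j\log(1/\sigma_j)=\infty .
\end{equation}
Since $\delta_j\to0$, all but finitely many of them have $h_j<\delta_j/3$. The terms $h\sigma^{-A}=\sigma$ in Eqs.~(\ref{jets}) and (\ref{moments}) can now be absorbed.

\emph{The Wronskian is small.} For $n=1,2,3$, let $\mu_n$ be the Taylor polynomial of $M_n$ at $x=0$ of degree $n-1$. The product rule gives
\begin{gather*}
G_{00}=M_0,\qquad G_{10}=\overline{G_{01}}=M_1-\tfrac i2M_0',\qquad G_{11}=M_2+\tfrac14M_0'',\\
G_{20}=M_2-iM_1'-\tfrac14M_0'',\qquad G_{21}=M_3-\tfrac i2M_2'+\tfrac14M_1''-\tfrac i8M_0''' .
\end{gather*}
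By Eq.~(\ref{moments}), these five quantities equal $0,\mu_1,\mu_2,\mu_2,\mu_3-\frac i2\mu_2'$, respectively, up to $O_R(\delta^{-4}\sigma^{1/2})$. By Eq.~(\ref{jets}), they are $O_R(\delta^{-8})$. For $f=u$ and $f=v$ we also have the identities
\[
|W|^2=|G_{10}|^2-G_{00}G_{11},\qquad
\det\begin{pmatrix}f&G_{00}&G_{01}\\Pf&G_{10}&G_{11}\\P^2f&G_{20}&G_{21}\end{pmatrix}=0 .
\]
The determinant vanishes because its columns lie in the span of $(u,Pu,P^2u)$ and $(v,Pv,P^2v)$. Since $\delta^{-16}\sigma^{1/2}\le\sigma^{1/4}$, we obtain
\begin{equation}\label{ode}
|W|^2=\mu_1^2+O_R(\sigma^{1/4}),\qquad |Qu|+|Qv|=O_R(\sigma^{1/4}),
\end{equation}
where
\[
Q=\mu_1^2P^2-\tfrac12\mu_1(\mu_2P+P\mu_2)+\mu_2^2-\mu_1\mu_3
\]
is a real combination of $P^2$, $XP+PX$, $X^2$, $P$, $X$, and $1$.

Suppose that $\mu_1^2>\sigma_j^{1/8}$ at some $t\in J_j$ for infinitely many $j$. Divide $Q$ by the largest modulus of its coefficients. Along a subsequence, $t\to t_*$ and the normalized operators converge to some $Q_*\ne0$. Also $u\to\psi_{t_*}$ and $v\to\phi_{t_*}$ in $L^2$. As $R$ is arbitrary, Eq.~(\ref{ode}) gives $Q_*\psi_{t_*}=Q_*\phi_{t_*}=0$ in the sense of distributions.

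This is impossible. A displacement and a linear canonical transformation reduce $Q_*$ to a nonzero multiple of
\[
X^2+P^2-c,\qquad XP+PX-c,\qquad X^2+bP-c,\qquad X,\qquad\text{or}\qquad1,
\]
with real $b,c$. The first has an $L^2$ kernel of dimension at most one. Solutions of the second have modulus proportional to $|x|^{-1/2}$ on each half-line, and those of the third have constant modulus if $b\neq0$. The remaining cases are multiplication by nonzero polynomials. None has two independent $L^2$ solutions. Hence, for all large $j$,
\begin{equation}\label{small}
|W(t-i\sigma_j,x)|\le C\sigma_j^{1/16},\qquad t\in J_j,\quad|x|\le1 .
\end{equation}

\emph{Conclusion of the proof.} The entire function $W(-i,\cdot)$ is nonzero, by linear independence. Choose $a\in C_c^\infty(-1,1)$ such that $w(z)=\int a(x)W(z,x)\,dx$ has $w(-i)\ne0$. Apply Eq.~(\ref{smooth}) to $e^{-\sigma P^2/2}\psi$ and $e^{-\sigma P^2/2}\phi$. It bounds the integral of $|w(t-i\sigma)|$ over every unit interval of $t$, uniformly in $\sigma$. Thus $w(z)/(z-i)^2$ lies in the Hardy space $H^1$ of the lower half-plane. Multiplying by a bounded outer function, we get a holomorphic $w_1$ with $|w_1|\le\min(1,|w|)$ and $w_1(-i)\ne0$.

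The function $V=-\log|w_1|$ is nonnegative and superharmonic. By Eq.~(\ref{small}), $V\ge L_j:=\frac1{20}\log(1/\sigma_j)$ on the segment $J_j-i\sigma_j$ for large $j$. Let $\omega_j$ be the harmonic measure of this segment in the half-plane slit along it. Comparison with the half-plane below the segment gives $\omega_j(-i)\ge c\delta_j$, with an absolute $c>0$.

For large $j$, the maximum principle also bounds $\omega_j$ by three times the Poisson integral of the indicator of $J_j$. When $l\ne j$, the distance from $J_l$ to $J_j$ is at least $\delta_l/3$. On the $l$th segment we therefore have $\omega_j\le3\delta_j\sigma_l/\delta_l^2\le c\delta_j/2$ for large $l$.

Take any finite set of large indices and put $\Sigma=\sum L_j\delta_j$. The minimum principle gives $V\ge\sum L_j\omega_j-c\Sigma/2$, so $V(-i)\ge c\Sigma/2$. Since $V(-i)$ is finite, this contradicts Eq.~(\ref{div}) and proves Theorem~\ref{th1}.

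\subsection{Pure states: settings that fail}

Let $T\subset[-1,1]\setminus\{0\}$ be nonempty, with no accumulation point other than zero. From now on, $z=(x,\xi)$ denotes a point of phase space. Put $\pi_tz=x+t\xi$ and $v_t=(-t,1)$, so that $\pi_sv_t=s-t$.

A \emph{switching set} for $F\subset T$ is a finite set $Z\subset\mathbb R^2$ of signed points, containing the origin with positive sign, with two properties. For $t\in F$, each nonempty fiber of $\pi_t|_Z$ consists of two points of opposite signs. For $t\in(T\setminus F)\cup\{0\}$, the map $\pi_t|_Z$ is injective. Such sets are special cases of the switching components of discrete tomography~\cite{alpers}.

\begin{theorem}\label{th2}
Let $F_1\subset F_2\subset\cdots\subset T$, where $F_j$ contains every $t\in T$ with $|t|>2^{-j}$. Suppose that $F_j$ has a switching set $Z_j$ with $S_j$ points, and that $\sum_j2^{-j}\log S_j<\infty$. Then two orthogonal unit vectors have the same data at every $t\in T$.
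\end{theorem}

For a pair $\Psi=(\psi,\phi)$, we write $\|\Psi\|^2=\|\psi\|^2+\|\phi\|^2$ and call the family $e[\Psi]_t=|\psi_t|^2-|\phi_t|^2$, $t\in T$, its \emph{mismatch}. As in Ref.~\cite{fang}, and in Nash's iteration~\cite{nash}, we remove the mismatch by summable oscillatory corrections. The additional difficulty is that each correction disturbs infinitely many settings. We first build a measure of mismatch that controls all of them.

\emph{Wave packets.} Define $D(z)f(y)=e^{i\xi y}f(y-x)$. Up to a constant phase, $(D(z)f)_t(y)=e^{i\xi y}f_t(y-\pi_tz)$.

Put $n_j=\lceil6+2\log_2S_{j+1}\rceil$. Let $\rho_j$ be the $n_j$-fold convolution of the uniform density on $[-L2^{-j},L2^{-j}]$, where $L\ge1$ is an absolute constant fixed below. By hypothesis, $\epsilon_j=L\sum_{l\ge j}2^{-l}n_l$ is finite. Hence
\[
\gamma_j=\rho_j*\rho_{j+1}*\cdots
\]
is a smooth density supported in $[-\epsilon_j,\epsilon_j]$, by a standard construction~\cite{hormander}, and $\|\gamma_j\|^2\le\|\gamma_j\|_\infty\le2^j$.

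Let $\mathcal C_j\subset C_c^\infty$ consist of the functions $\int c(z)D(z)\gamma_j\,dz$ whose coefficient $c\in L^1(\mathbb R^2)$ has compact support. These spaces increase with $j$ and are invariant under displacements. By the resolution of the identity for the vectors $D(z)\gamma_j$, the elements with smooth coefficient are dense in Schwartz space.

For $\nu\in L^1(\mathbb R^4)$, define the family
\begin{equation}\label{rep}
E_j[\nu]_t={\rm Re}\iint\nu(z,z')\,(D(z)\gamma_j)_t\,\overline{(D(z')\gamma_j)_t}\;dz\,dz' .
\end{equation}
It obeys $\|E_j[\nu]_t\|_1\le2^j\|\nu\|_1$. The set $T_j=(T\setminus F_j)\cup\{0\}$ is compact and lies in $[-2^{-j},2^{-j}]$. Consequently
\[
\Omega_j=\{(z,z'):|\pi_t(z-z')|>1+2\epsilon_j\text{ for all }t\in T_j\}
\]
is open.

For a family $e$, let $N_j(e)$ be the infimum of $\|\nu\|_1$ over all $\nu\in L^1(\Omega_j)$ with $e=E_j[\nu]$. Let $\Lambda_j(e)$ be the infimum of $N_{j+1}(e')$ over all families $e'$ that agree with $e$ outside $F_j$. Both quantities are subadditive and may be infinite. They have three properties.

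(a) $N_{j+1}(e)\le N_j(e)$ and $\Lambda_j(e)\le2^{-n_j}N_j(e)$.

(b) For every real $\lambda$, the family $\sum_{w\in Z_j}{\rm sgn}(w)\,e_t(y-\lambda\pi_tw)$ has $N_{j+1}\le S_j\Lambda_j(e)$.

(c) Let $\nu^\lambda$ be bounded in $L^1$ and supported where $z-z'=\lambda d+O(1)$, with $\pi_td\ne0$ for all $t\in T_j$. Then $\nu^\lambda\in L^1(\Omega_j)$ for large $\lambda$. In $E_j[\nu^\lambda]$, replace by zero the entry with $\pi_td=0$, if there is one. The resulting family has $N_{j+1}\to0$ as $\lambda\to\infty$.

To prove these, note that convolving $\nu$ in $(x,x')$ with $\rho_j\otimes\rho_j$ rewrites $E_j$ as $E_{j+1}$. It changes $x-x'$ by at most $2(\epsilon_j-\epsilon_{j+1})$, so it maps $L^1(\Omega_j)$ into $L^1(\Omega_{j+1})$. This gives the first part of (a).

Now fix a Schwartz function $\kappa$ with $\hat\kappa=1$ on $[-\frac12,\frac12]$ and $\hat\kappa=0$ outside $[-1,1]$. We may instead convolve with
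\[
k_B(x,x')=\rho_j(x)\rho_j(x')-\int B\kappa(Bb)\rho_j(x-b)\rho_j(x'-b)\,db ,
\]
which changes $x-x'$ by no more than before. To bound its norm, choose $\kappa_1\in L^1$ with $\hat\kappa_1(k)=1/(ik)$ for $|k|\ge\frac12$. Then
\[
1-\hat\kappa(k/B)=[1-\hat\kappa(k/B)]\,[ik\,\hat\kappa_1(k/B)/B]^{n_j}.
\]
Apply one derivative $\partial_x+\partial_{x'}$ to each of the $n_j$ convolution factors of $\rho_j\otimes\rho_j$. Each becomes a measure of total variation at most $2^{j+1}/L$. For large $L$ we get
\begin{equation}\label{filter}
\|k_B\|_1\le(1+\|\kappa\|_1)\Big(\frac{2^{j+1}\|\kappa_1\|_1}{LB}\Big)^{n_j}\le\Big(\frac{2^{j-1}}B\Big)^{n_j}.
\end{equation}

In $E_{j+1}[\nu*k_B]$, the Fourier component of frequency $\xi-\xi'+k$ of each product in Eq.~(\ref{rep}) has been multiplied by $1-\hat\kappa(k/B)$. That component is the matrix element of $e^{-i(\xi-\xi'+k)(X+tP)}$ between $D(z')\gamma_j$ and $D(z)\gamma_j$. It vanishes unless $|\pi_t(z-z')+kt|\le2\epsilon_j$. The product is therefore unchanged if $|\pi_t(z-z')|>2\epsilon_j+B|t|$, and it is annihilated if $|\pi_t(z-z')|+2\epsilon_j\le B|t|/2$.

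Taking $B=2^j$ in Eq.~(\ref{filter}) completes (a). Taking $B=\sqrt\lambda$ gives (c), since the nonzero values of $|\pi_td|$ on $F_j\cup T_j$ are bounded below. Finally, the sum in (b) vanishes on $F_j$ for every family, so $e$ may be replaced by any $e'$ in the definition of $\Lambda_j$. A common displacement of $z$ and $z'$ preserves $N_{j+1}$, and (b) follows.

\emph{The induction.} Put $\eta_j=c_0^4\,32^{-j}S_j^{-2}$, with a small absolute constant $c_0$. We say that $\Psi\in\mathcal C_j^2$ is \emph{$j$-good} if $e[\Psi]=e'+\sum_ie[\Phi_i]$, with finitely many $\Phi_i\in\mathcal C_j^2$, and
\begin{equation}\label{good}
N_j(e')+\sum_i\Big(\|\Phi_i\|^2+2^{n_j}\Lambda_j(e[\Phi_i])\Big)<\eta_j .
\end{equation}
We show in five steps that a $j$-good pair of norm at most two lies within $Cc_02^{-j}$ of a $(j+1)$-good pair, where $C$ is absolute.

We first choose a tolerance $\delta$, then several approximations, and last a large scale $\lambda$. A quantity is \emph{negligible} if its total over the construction can be made arbitrarily small by choosing in this order. We also use the following observation. After rescaling $f$ and $g$ inversely to equal norms, the pair $(f+g,f-g)/2$ has mismatch ${\rm Re}\,f_t\overline{g_t}$ and squared norm $\|f\|\|g\|$.

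\emph{Step 1: a finite list.} Approximate a nearly optimal density for $e'$ by a step function on finitely many disjoint boxes in $\Omega_j$. Each box gives a pair, by the observation above. Adding these pairs to the list and using (a), we obtain
\[
e[\Psi]=e''+\sum_ie[\Phi_i],\qquad N_j(e'')<\delta,\qquad M:=\sum_i\|\Phi_i\|^2\le2^j\eta_j,\qquad\sum_i\Lambda_j(e[\Phi_i])\le2^{-n_j}\eta_j .
\]

\emph{Step 2: switching.} For each $i$ and each $w\in Z_j\setminus\{0\}$, add to $\Psi$ the packet $D(\lambda s_iw)\Phi_i$, with its two components exchanged if $w$ is negative. The $s_i$ are real parameters. We call $s_iw$ the \emph{site} of this packet and give $\Psi$ the site $0$.

The mismatch of a sum of packets consists of their individual mismatches and of cross terms. The individual mismatches add up to $e''$ plus one family of type (b) for each $i$. Their sum therefore has
\begin{equation}\label{diag}
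N_{j+1}\le\delta+S_j2^{-n_j}\eta_j\le\delta+\eta_{j+1}/2 .
\end{equation}

\emph{Step 3: canceling interference.} Fix $t\in F_j$. Group the packets into \emph{clusters} according to the value of $\pi_t$ at their sites, viewed as a function of the $s_i$. The central cluster contains $\Psi$ and one exchanged copy of each $\Phi_i$. Every other cluster consists of two opposite copies of a single $\Phi_i$. Up to a common translation and a common unimodular factor, the sum of a cluster at the setting $t$ is
\[
(\psi,\phi)=\Psi^0(y)+\sum_{i\ge1}\Psi^i(y)e^{i\vartheta_i}.
\]
The envelopes $\Psi^i$ do not depend on $\lambda$ or the $s_i$. The angles $\vartheta_i$ are affine in $y$, with slopes proportional to $\lambda$.

For now, treat the angles as independent variables, and let $\langle\cdot\rangle$ denote their average. Put
\[
A^2=\sum_{i\ge0}|\Psi^i|^2,\qquad b^2=\sum_{i\ge1}|\Psi^i|^2,\qquad e_0=\langle|\psi|^2-|\phi|^2\rangle .
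\]
Then $e_0=e''_t$ for the central cluster and $e_0=0$ otherwise, so $\|e_0\|_1$ is negligible.

Choose a measurable phase $\omega(y)$ with $\bar\omega\langle\psi\bar\phi\rangle\ge0$, and set $f=(\psi-\omega\phi)/\sqrt2$ and $g=(\psi+\omega\phi)/\sqrt2$. The mismatch is $2\,{\rm Re}f\bar g$, and
\begin{equation}\label{fg}
2\langle f\bar g\rangle=e_0,\qquad\langle|f|^2\rangle\le|e_0|+2b^2 .
\end{equation}
The inequality holds because $\omega$ minimizes $\langle|f|^2\rangle$, while the phase aligning the components of $\Psi^0$ gives at most $\frac12(|e_0|+b^2)+b^2$. Round $\omega$ to finitely many values $\omega_a$. Equation~(\ref{fg}) then holds up to errors that are negligible in $L^1$.

Let $G=\langle|fg|^2\rangle^{1/4}$. Expanding fourth powers gives $\langle|f|^4\rangle\le2\langle|f|^2\rangle^2$, and likewise for $g$. Hence $G^2\le\sqrt2A\langle|f|^2\rangle^{1/2}$. Where $G=0$ there is nothing to correct. For each $a$, introduce a new independent phase $\zeta_a$. Where $\omega=\omega_a$ and $G>0$, replace $g$ and $f$ by
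\begin{equation}\label{fix}
\tilde g=g+G\zeta_a,\qquad
\tilde f=\tilde g\,\frac{f\bar\zeta_a-\bar f\zeta_a}G=f+\frac{fg}G\bar\zeta_a-\frac{\bar fg}G\zeta_a-\bar f\zeta_a^2 .
\end{equation}
Now ${\rm Re}\,\tilde f\,\overline{\tilde g}=0$ exactly. The mean squared size of the added terms is
\begin{equation}\label{cost}
3G^2+\langle|f|^2\rangle\le CA\langle|f|^2\rangle^{1/2}.
\end{equation}

The additions to $f$ and to $g$ share only one Fourier mode in the angles, namely $\zeta_a$ itself. We omit this mode from $\tilde f$. Its coefficient has squared modulus $|\langle\bar fg\rangle|^2/G^2\le|\langle\bar fg\rangle|$, whose integral is negligible. The root mean square of the resulting mismatch is at most $2(A+G)|\langle\bar fg\rangle|^{1/2}$, whose integral is again negligible.

In the original components, each remaining new mode has an envelope $h(y)(1,\pm\bar\omega_a)$. Approximate these finitely many scalar functions $h$ in $L^2$ by functions $q_t$ with $q\in\mathcal C_j$. Each pair $q\,(1,\pm\bar\omega_a)$ has zero mismatch at \emph{every} setting, so adding such packets preserves Eq.~(\ref{diag}).

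Let $p_0,p_1,\dots$ be the sites of the cluster. We place the packet for the mode $e^{in\cdot\vartheta}\zeta_a^l$, with $l\in\{-1,1,2\}$, at the site
\[
p_0+\sum_in_i(p_i-p_0)+l\,s'_av_t ,
\]
with the matching constant phase, and count it as a member of this cluster. Here $n$ is an integer vector, and $s'_a$ is a new parameter for each $t$, each cluster, and each $a$.

Let $r$ be the mismatch of the enlarged cluster minus its angular mean, and put $\varrho=\langle r^2\rangle^{1/2}$. We have shown that $\|\varrho\|_1$ is negligible. Substituting the actual angles into $r$ gives a function $r^\lambda(y)$, which is the sum of the cross terms within the cluster at the setting $t$.

\emph{Step 4: separating the other packets.} For the sites $p,p'$ of two different packets and for $s\in T\cup\{0\}$, the quantity $\pi_s(p-p')$ is linear in the parameters. It vanishes identically only if $s\in F_j$ and the packets share a cluster at $s$.

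For the packets of Step 2, this follows from the definition of a switching set. Consider next a packet added in Step 3 at $t$. At $s=t$ it projects like the rest of its cluster. At $s\ne t$ its projection contains the term $l\,s'_a(s-t)$. This term cancels only against a packet with the same $s'_a$ and $l$, and then $p-p'$ is $v_t$ times a nonzero linear form in the $s_i$.

We choose the parameters outside countably many hyperplanes, so that no other coincidence occurs. The sites are then distinct. By (c), all cross terms other than the functions $r^\lambda$ have negligible $N_{j+1}$.

\emph{Step 5: the residual.} Consider the family equal to $r^\lambda$ at $t$ and to zero elsewhere. The finitely many angular Fourier coefficients $r_n(y)$ of $r$ are sums of products of evolved $C_c^\infty$ functions. Since $t\ne0$, the support argument used for (c) gives $\hat r_n\in C_c^\infty$. Take a unit vector $g\in\mathcal C_j$ with smooth coefficient, and put $g^x=D(x,0)g$ and $f^x=r^\lambda(X+tP)g^x$. Then
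\begin{equation}\label{res}
r^\lambda=\int{\rm Re}\,f^x_t\,\overline{g^x_t}\,dx,\qquad
\lim_{\lambda\to\infty}\|f^x\|^2=\int\varrho^2(x+y)|g_t(y)|^2dy=:R^2(x),
\end{equation}
where the limit follows from the Riemann--Lebesgue lemma.

By density in Schwartz space, we can make $\int y^2|g_t|^2dy$ arbitrarily small. Then $R^2\to\varrho^2$ in $L^1((1+x^2)dx)$, and the Cauchy--Schwarz inequality gives $R\to\varrho$ in $L^1$. Thus $\int R$ is negligible.

Up to constant phases, $f^x$ is a sum of the functions $r_n(X+tP)g^x$, displaced by nonzero multiples of $\lambda v_t$. Each such function belongs to $\mathcal C_j$, with a coefficient that does not depend on $\lambda$ and is supported within a fixed distance of $(x,0)$. This coefficient is an integral of $e^{ikx}$ against a $C_c^\infty$ function of $k$, so its $L^1$ norm is $O((1+|x|)^{-2})$.

We may therefore replace the first integral in Eq.~(\ref{res}) by a finite Riemann sum. The error is represented by densities of type (c) with negligible $L^1$ norm, uniformly in $\lambda$. The terms of the sum give pairs $\Phi'_l\in\mathcal C_j^2$. The limit of $\sum_l\|\Phi'_l\|^2$ is a Riemann sum for $\int R$, and so is negligible. By (c), our family differs from $\sum_le[\Phi'_l]$ by a family with negligible $N_{j+1}$. Since $t\in F_{j+1}$, (a) and (c) also give $\Lambda_{j+1}(e[\Phi'_l])\to0$.

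Together with Eq.~(\ref{diag}) and Step 4, this shows that the sum $\Psi'$ of all packets is $(j+1)$-good.

\emph{Conclusion of the proof.} Packets at distinct sites become orthogonal as $\lambda\to\infty$, so their squared norms add. Those of Step 2 contribute at most $S_jM$. Up to negligible terms, Eqs.~(\ref{fg}) and (\ref{cost}) bound the contribution of a central cluster by $C\sqrt M$, and that of any other cluster by $C\|\Phi_i\|^2$. We have $|F_j|\le S_j$, because the origin has a different partner for each $t\in F_j$. Hence
\[
\|\Psi'-\Psi\|^2\le C(S_j\sqrt M+S_j^2M)+\text{negligible terms}\le C'c_0^2\,4^{-j},
\]
which completes the inductive step.

To start, take a unit vector $g\in\mathcal C_1$ and $f=D(\lambda,0)g$. For large $\lambda$, the pair $(f+g,f-g)/\sqrt2$ is orthonormal, and it is $2$-good by (c). Choose $c_0$ so that all later changes total at most $1/4$. The iterates then have norm below two and converge to a linearly independent pair $(\psi,\phi)$. A $j$-good pair has $\|e[\Psi]_t\|_1\le2^j\eta_j\to0$, so the limit has zero mismatch at every $t\in T$.

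It follows that $|\psi\rangle\langle\psi|-|\phi\rangle\langle\phi|$ has rank two and trace zero. It is therefore a positive multiple of the difference of the projectors onto two orthogonal unit vectors. These vectors have the same data, which proves Theorem~\ref{th2}.

\subsection{The threshold, and mixed states}

Let $b_1\le b_2\le\cdots$ be positive integers. We define a set of settings whose angular resolution increases toward the position quadrature:
\begin{equation}\label{grid}
T_b=\bigcup_{j\ge1}\Big\{\tan\theta:\ \theta\in\frac\pi4+\frac{\pi}{3^{b_j}}\mathbb Z,\quad2^{-j}<\tan\theta\le2^{1-j}\Big\}.
\end{equation}

\begin{theorem}\label{th3}
Let $T=\{t_n\}\subset[-1,1]\setminus\{0\}$.

(i) If $t_n$ decreases to zero with nonincreasing gaps and $\sum t_n/n=\infty$, then $T$ is complete.

(ii) If $\sum|t_n|<\infty$, then two orthogonal states have the same data on $T$.

(iii) The set $T_b$ is complete if and only if $\sum_j2^{-j}b_j=\infty$. For its decreasing enumeration, this is equivalent to $\sum t_n/n=\infty$. Otherwise, two orthogonal states have the same data on $T_b$.
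\end{theorem}

Let $m_j$ count the settings with $|t_n|>2^{-j}$, and put $I_j=(2^{-j},2^{1-j}]$. The sum of $2^{-j}$ over all $j$ with $2^{-j}<|t_n|$ lies between $|t_n|$ and $2|t_n|$. Exchanging summations gives $\sum2^{-j}m_j\le2\sum|t_n|$. For positive decreasing sequences, it also shows that $\sum2^{-j}\log(1+m_j)$ and $\sum t_n/n$ converge together.

In case (i), $t_n-t_{n+1}\le1/n$. Theorem~\ref{th1} then applies to all large $j$ with $h_j=1/m_{j-1}$.

In case (ii), let $F_j$ consist of the $m_j$ largest settings in modulus. We use the classical projected cube~\cite{alpers}, with points $\sum_{t\in U}c_tv_t$ and signs $(-1)^{|U|}$ for $U\subset F_j$. The projection $\pi_s$ of such a point is $\sum_{t\in U}c_t(s-t)$. For generic $c_t$ and every $s\in T\cup\{0\}$, two different subsets have the same projection exactly when they differ by the single element $s$. This is a switching set with $S_j=2^{m_j}$, so Theorem~\ref{th2} applies.

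In case (iii), the gaps in $I_j$ are at most $2\pi3^{-b_j}$. If $\sum2^{-j}b_j=\infty$, Theorem~\ref{th1} gives completeness. The bounds $2^{-j}3^{b_j}/(2\pi)-1\le m_j\le3^{b_j}$ show that the two stated conditions are equivalent.

For the converse, put $N=3^{b_j}$. Take the regular $2N$-gon with vertices at polar angles $\pi/4+\pi(l+\frac12)/N$ and signs $(-1)^l$. Two distinct vertices $l,l'$ have the same projection $\pi_{\tan\theta}$ exactly when
\[
l+l'+1\equiv\frac{2N}\pi\Big(\theta-\frac\pi4\Big)\pmod{2N}.
\]
There is no solution for $\theta=0$, because $N$ is odd. For an angle in Eq.~(\ref{grid}), the right side is either an even integer or not an integer. The first case occurs exactly when $\theta\in\pi/4+\pi\mathbb Z/N$, and then all vertices are paired with opposite signs. These angles define nested sets $F_j\subset T_b$ containing all settings above $2^{-j}$. After a translation, the polygon is a switching set with $S_j=2\cdot3^{b_j}$. Theorem~\ref{th2} now finishes the proof.

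For example, $t_n=1/\log(n+2)$ is complete, whereas $t_n=2^{-n}$ and $t_n=n^{-2}$ are not. The grid with $b_j=\lceil2^j/j\rceil$ is complete. The grid with $b_j=\lceil2^j/(j+2)^2\rceil$ is not, although its number of settings above $t$ grows faster than every power of $1/t$.

Purity is essential to the positive statements. A family of quadratures determines all density operators only if its directions are dense~\cite{kiukas}, so none of these sequences determines all mixed states.

\section{Physical implementation}

In the driven-cavity scheme of Ref.~\cite{casanova}, a drive of phase $\varphi$ couples the probe to $X\cos\varphi+P\sin\varphi$. Thus $t=\tan\varphi$, and Eq.~(\ref{grid}) is a list of drive phases. The same list may be read as local-oscillator phases in homodyne detection, and the $t_n$ may be read as times of free flight before a position measurement.

The hypothesis of Theorem~\ref{th1} survives the removal of finitely many intervals. The phases can therefore be confined to an arbitrarily narrow range around $\varphi=0$. This is the regime $\beta/\alpha\ll1$ of Ref.~\cite{casanova}, and suitable data from this regime fix the whole wave function, including relative phases across gaps in its support. Both theorems concern exact distributions. They do not provide a sample complexity or a stable reconstruction algorithm.

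\section{Summary}

One convergent sequence of linear couplings can determine every pure state of an oscillator, while no absolutely summable sequence can. On the nested grids of Eq.~(\ref{grid}), the exact condition is $\sum t_n/n=\infty$.

For general decreasing sequences with $\sum t_n=\infty$ and $\sum t_n/n<\infty$, such as $t_n=1/n$, we have not decided completeness. We also do not claim that the indistinguishable states constructed here have finite energy.

\end{document}
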